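# Temperature Threshold for False Vacuum Decay in Isolated Atomic Quantum Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of a metastable phase is usually estimated from the Boltzmann weight of its critical bubble. For a false vacuum this gives Linde's law, whose temperature dependence was recently observed in a ferromagnetic superfluid. The law presumes continual rethermalization, which an isolated gas may lack. Here we calculate the real-time decay of a one-dimensional coherently coupled mixture close to its spinodal, where the dynamics reduces to an integrable equation. Bubbles nucleate in collisions between thermal solitons. Counting these collisions yields Linde's law with no free parameter, together with its long-time corrections. On a ring, the survival probability saturates at a value that we obtain in closed form. This defines a threshold temperature set by half the instanton energy. Below it, we prove that the reduced dynamics never leaves the false vacuum, with probability tending to one.

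---

A system carried across a first-order transition can remain for a long time in the wrong phase. It escapes when a fluctuation creates a bubble large enough to grow. Nucleation theory computes the rate of these events from equilibrium statistics [1], and its field-theoretic version describes *false vacuum decay* (FVD) [2].

When thermal fluctuations dominate, Linde's extension of instanton theory [3] gives, in one dimension, the decay time

$$\tau=A\,\frac{e^{\beta E_c}}{\sqrt{\beta E_c}},\tag{1}$$

where $E_c$ is the energy of the critical bubble and $\beta=1/k_BT$. The law is normally applied at all temperatures between the quantum regime and $E_c/k_B$.

Thermal FVD was observed in a sodium mixture [4], and Cominotti *et al.* [5] then confirmed the temperature scaling of Eq. (1). They fitted $A$ and the scale of $E_c$, and used an empirical form for the survival probability $F_t$. Two-dimensional simulations also show an Arrhenius dependence [6]. However, simulations of isolated scalar fields give a rate that lies below the equilibrium value and decreases with time [7]. Gould *et al.* [8] express such deviations through recrossing probabilities, which they evaluate numerically, and note that a poorly thermalized system has no steady rate. To our knowledge, the long-time decay of an isolated thermal field has not been calculated analytically.

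In this work, we carry out that calculation for the model of Ref. [5], keeping the total density $n$ as a dynamical variable. With magnetization $Z$, Rabi coupling $\Omega$, detuning $\delta$ and spin interaction $\kappa<0$, the mean-field energy density is

$$e(n,Z)=\tfrac12\bar g n^2-\frac{\hbar n}{4}\left(|\kappa|nZ^2+2\Omega\sqrt{1-Z^2}+2\delta Z\right),\tag{2}$$

where $\bar g=(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}+2g_{\uparrow\downarrow})/4$. Let $Z_*(n)$ be the false vacuum, and let $e_2,e_3$ be the second and third derivatives of $e(n,Z_*(n))$.

Because the spin responds to compression, the sound speed $c=\sqrt{ne_2/m}$ vanishes *before* the spin gap closes. Near this spinodal, the rescaled density perturbation $q$ and velocity $r$ obey (see Supplemental Material)

$$q_t=r_x,\qquad 3r_t=(4q-6q^2-q_{xx})_x,\tag{3}$$

with energy $H=\int[\tfrac32r^2+\tfrac12q_x^2+U(q)]\,dx$ and $U=2q^2-2q^3$. The critical bubble is $q=\mathrm{sech}^2x$. Its energy and the units of length and time are

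$$E_c=\frac{24}{5}\frac{C^{1/2}e_2^{5/2}}{e_3^2},\qquad \ell=2\sqrt{\frac{C}{e_2}},\qquad t_0=\frac{2\ell}{\sqrt3\,c},\tag{4}$$

with $C=(\hbar^2/4m)[1/n+nZ_*'^2/(1-Z_*^2)]$. Unless stated otherwise we use these units, in which $E_c=16/15$.

Equation (3) is the "good" Boussinesq equation, which is integrable [9]. Its slow solitons are unstable, and some soliton collisions end in collapse [10–12]. Its soliton gas has been studied with collapse excluded [13]. Here collapse is the process of interest, since it describes a bubble running away from the false vacuum.

Each soliton carries a conserved spectral parameter $\lambda$. A right-moving and a left-moving soliton collapse exactly when $\lambda_R<\lambda_L$. At $\lambda_R=\lambda_L=0$ they have velocities $\pm1$ and energy $E_c/2$ each, and they merge into the critical bubble.

To count thermal solitons, we map the spectral problem onto a diffusion whose stationary density we find exactly. For $\beta E_c\gg1$ and small $\lambda$, the density of left-movers with $\lambda_L>\lambda$ is

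$$\nu(\lambda)=\nu_0\,e^{-\beta(2\lambda+\lambda^2)},\qquad \nu_0=\frac{\sqrt2}{\pi}\,e^{-\beta E_c/2}.\tag{5}$$

Right-movers with $\lambda_R<\lambda$ have density $\nu(-\lambda)$. The relative velocity is 2, so collapses initially occur at the rate per unit length

$$\Gamma=2\int\nu(-\lambda)\,|\nu'(\lambda)|\,d\lambda=\sqrt{\frac{30}{\pi^3}}\,\sqrt{\beta E_c}\;e^{-\beta E_c}.\tag{6}$$

This is Eq. (1), derived from the dynamics. In physical units, $A=(\pi^3/30)^{1/2}\,\ell t_0/L$ for a ring of length $L$. An independent calculation of the fluctuation determinant gives the same prefactor.

The solitons are never replenished, however. Samples containing the largest ones decay first, and at $t=L/2$ every counterpropagating pair has already met. With $\bar t=\min(t,L/2)$ and $1\ll\bar t\ll1/\nu_0$, we find

$$-\ln F_t=\Gamma L\bar t\;\mathrm{erf}\!\left[\sqrt{\frac{8}{15\beta E_c}}\,\ln\frac{1}{2\nu_0\bar t}\right].\tag{7}$$

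The final plateau depends only on $\mathcal N=\nu_0L$. For $\mathcal N$ of order one it is

$$F_\infty=2\mathcal N K_1(2\mathcal N),\tag{8}$$

where $K_1$ is a modified Bessel function. Equation (1) would instead give $F_\infty=0$ at every temperature. The condition $\mathcal N=1$, where $F_\infty\simeq0.28$, defines a new temperature scale. In physical units,

$$k_BT_*=\frac{E_c}{2\ln(\sqrt2L/\pi\ell)}.\tag{9}$$

The thermally activated range therefore splits into four regimes:

| Regime | Behavior |
|---|---|
| $\ln\mathcal N\gg\sqrt{\beta E_c}$ | Eq. (1) holds |
| $1\ll\ln\mathcal N\lesssim\sqrt{\beta E_c}$ | $\tau$ exceeds Eq. (1) by the factor $1/\mathrm{erf}[\sqrt{8/(15\beta E_c)}\,\ln\mathcal N]$ |
| $\mathcal N\sim1$ | Decay stops at the plateau (8) |
| $\mathcal N\ll1$ | Almost no sample ever decays |

The last regime can be established without any assumption about a soliton gas.

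**Theorem.** *Let $\beta\to\infty$ and $L\to\infty$ with $Le^{-\beta E_c/2}\to0$. Draw $(q,r)$ from the thermal false vacuum defined in the Supplemental Material, and smooth it on any sufficiently small scale. With probability tending to one, the solution of Eq. (3) is smooth for all $t\ge0$ and satisfies*

$$3\int q(x,t)\,\chi^2\,dx\le\int\left(\chi^2+4\chi_x^2\right)dx\tag{10}$$

*for every $t\ge0$ and every periodic function $\chi$.*

The critical bubble saturates Eq. (10), with $\chi=\mathrm{sech}^{1/2}x$. For slowly varying $\chi$, the inequality keeps the coarse-grained field from passing the spinodal value $q=1/3$. Energy conservation cannot explain this stability, since the thermal energy of the ring far exceeds $E_c$.

These results have three limits.

- Equations (5)–(8) hold at leading order for a dilute gas at low temperature, the same order as Eq. (1). Only the Theorem is a rigorous statement, and we have not proved its converse.
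- Equation (3) describes the mixture as $e_2\to0$ at fixed $\beta E_c$, $L/\ell$ and $t/t_0$. The neglected terms, or an external bath, can regenerate solitons and restart the decay at later times.
- The reduction requires $mc^2\ll\hbar\Omega$, which is practical only when $\hbar|\kappa|$ is comparable to $\bar g$. The sodium data of Refs. [4,5], with $\hbar|\kappa|/\bar g\simeq0.08$, lie outside this window and do not test our predictions.

In conclusion, we obtained the time and temperature dependence of FVD in an isolated mixture near its spinodal. Linde's law emerges, prefactor included, as the initial rate of soliton collisions, and it fails below $T_*$. A strongly immiscible mixture in a ring trap would show this as a plateau in $F_t$, governed by $E_c/2$. Any later decay from the plateau would measure how fast the gas rethermalizes.

---

# Supplemental Material

## Reduction of the metastable ferromagnetic system

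This section uses physical units. Write the two condensate fields as $\sqrt{n(1\pm Z)/2}\,e^{i(\Theta\pm\varphi/2)}$. The Gross–Pitaevskii Lagrangian density is

$$\begin{aligned}\mathcal L={}&-\hbar n\left(\Theta_t+\tfrac12Z\varphi_t\right)-\tfrac12mnv^2-e(n,Z)-\tfrac12\hbar\Omega n\sqrt{1-Z^2}\,(1-\cos\varphi)\\&-\frac{\hbar^2}{8m}\left[\frac{n_x^2}{n}+\frac{nZ_x^2}{1-Z^2}+n(1-Z^2)\varphi_x^2\right],\end{aligned}$$

with $v=(\hbar/m)(\Theta_x+Z\varphi_x/2)$. The detuning includes the collisional shift, $\delta=\delta_0-\Delta n$, where $\Delta=(g_{\uparrow\uparrow}-g_{\downarrow\downarrow})/2\hbar$.

On the branch $e_Z=0$,

$$e_2=e_{nn}-\frac{e_{nZ}^2}{e_{ZZ}},\qquad e_{nZ}=\frac{\hbar n}{2}(\kappa Z+\Delta).$$

For $Z\to1$ we have $e_2\to g_{\uparrow\uparrow}>0$. At the end of the branch $e_{ZZ}\to0^+$, so $e_2\to-\infty$ unless $\kappa Z+\Delta=0$. Hence $e_2$ vanishes while the spin mode is still gapped.

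Generically $e_3\neq0$ there. For example, take $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g$, $g_{\uparrow\downarrow}=3g$ and $(\Omega,\delta)=|\kappa|n\,(\sqrt2/3,-\sqrt2/6)$. Then $Z_*=1/\sqrt2$, $e_2=0$ and $e_3=36g/n$.

Let $\eta=e_2/e_{nn}\ll1$, and let $n_1$ be the deviation from the mean-field density at the given chemical potential. As for bubbles in one-component condensates [14], the relevant fields are weak and slow:

$$n_1\sim\eta,\qquad\partial_x\sim\eta^{1/2},\qquad\partial_t\sim\eta,\qquad v\sim\eta^{3/2}.$$

The equations for the gapped variables give $Z-Z_*(n)=O(\eta^2)$ and $\varphi=O(\eta^2)$. Eliminating them leaves, up to total derivatives,

$$\mathcal L=-\hbar n_1\Theta_t-\tfrac12mnv^2-\tfrac12Cn_{1x}^2-\tfrac12e_2n_1^2-\tfrac16e_3n_1^3+O(\eta^4).$$

The retained terms are of order $\eta^3$. The neglected spin inertia is at most of relative order $mc^2/\hbar\Omega$. The substitutions

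$$n_1=-\frac{3e_2}{e_3}\,q,\qquad v=\frac{\ell}{t_0}\frac{3e_2}{ne_3}\,r$$

give Eqs. (3) and (4).

Classical statistics requires $\hbar/t_0\ll k_BT\ll E_c$. This range exists when the number of atoms per healing length greatly exceeds $\eta^{-3/2}$.

## Soliton identification and collisions

This section recalls known solutions [9–12] in the form that we need. Define

$$D_\pm=\partial_x^3+(3q-1)\partial_x+\tfrac32(q_x\pm r),\qquad D_-=-D_+^\dagger.$$

Equation (3) is the compatibility condition of $D_\pm\psi=\pm\lambda\psi$ with $\psi_t=\pm(\psi_{xx}+2q\psi)$.

For small $\lambda$, let $k_1<k_2<k_3$ be the roots of $k^3-k=\lambda$, which are close to $-1,0,1$. Set $\theta_j=k_jx+k_j^2t$. Then $q=\partial_x^2\ln(e^{\theta_i}+e^{\theta_j})$ is a soliton whose velocity $V$ is the remaining root. Its energy is

$$E=\tfrac2{15}(4-3V^2)^{3/2}(1+3V^2).$$

The pair $(1,2)$ moves right and the pair $(2,3)$ moves left, with energies

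$$E_L(\lambda)=E_R(-\lambda)=\tfrac8{15}+2\lambda+\lambda^2+O(\lambda^3).$$

At $\lambda=0$, the solution $q=\partial_x^2\ln(1+2e^t\cosh x)$ describes their merger into the critical bubble. It also shows that the instability rate of the bubble is 1.

Now take a right-mover with roots $k_j(\lambda_R)$ and a left-mover with roots $k_j'=k_j(\lambda_L)$. Put $\sigma=\mathrm{sgn}(k_2'-k_2)$. The two-soliton solution is $q=\partial_x^2\ln w$, where $\sigma w$ is the Wronskian of $\sigma e^{\theta_1}+e^{\theta_2}$ and $e^{\theta_2'}+\sigma e^{\theta_3'}$:

$$\begin{aligned}w={}&(k_2'-k_1)e^{\theta_1+\theta_2'}+|k_2'-k_2|\,e^{\theta_2+\theta_2'}+(k_3'-k_2)e^{\theta_2+\theta_3'}\\&+\sigma(k_3'-k_1)e^{\theta_1+\theta_3'}.\end{aligned}$$

The exponents are approximately $t-x$, $0$, $t+x$ and $2t$. The last term is negligible everywhere at early times and dominates at $x=0$ at late times. Thus $w$ develops a zero, and $q$ diverges, exactly when $\sigma=-1$. Since $k_2$ decreases with $\lambda$, this means $\lambda_R<\lambda_L$.

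On a weak thermal background, the exponentials are replaced by the background solutions of the linear problem. The only small term in $w$ is the second. It still vanishes identically at $\lambda_R=\lambda_L$, so the threshold does not move.

Finally, in a one-soliton field the growing solution of $D_+\psi=\lambda\psi$ is

$$\psi=\left[k_3(\lambda)-\partial_x\ln(e^{\theta_i}+e^{\theta_j})\right]e^{k_3(\lambda)x}.$$

It has one zero for a left-mover with $\lambda_L>\lambda$, and none for other left-movers or for right-movers. Hence $\nu(\lambda)$ is the density of zeros of $\psi$.

## Determination of the soliton density

*Thermal state.* We restrict $e^{-\beta H}$ to $q<q_*$, with any fixed $q_*\in(2/3,1)$. This wall lies beyond the top of $U$, and it acts only on the initial state. In infinite length, the transfer-operator method [15] gives two independent fields:

$$\langle r(x)r(x')\rangle=\frac{\delta(x-x')}{3\beta},\qquad dq=\frac{u'(q)}{\beta u(q)}\,dx+\beta^{-1/2}dB.$$

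Here $B$ is Brownian motion and $q$ is stationary, with density proportional to $u^2$. The function $u>0$ is the ground state of

$$-\frac{u''}{2\beta}+\beta Uu=\epsilon u,\qquad u(q_*)=0,\quad u(0)=1.$$

The thermal false vacuum of the Theorem is a segment of length $L$ of this state, closed into a ring.

We use the standard WKB result for a single nondegenerate well [16]:

$$u=a_\beta(q)\,e^{-\beta W(q)},\qquad W(q)=\int_0^q2s\sqrt{1-s}\,ds\ \ge\ \tfrac12q^2.$$

As $\beta\to\infty$, $a_\beta$ converges with its derivatives to a positive function on compact subsets of $q<q_*$.

*Diffusion.* We adapt the Riccati method for random Schrödinger operators [17]. For $D_+\psi=\lambda\psi$, define

$$y=\frac{\psi'}{\psi},\qquad z=\frac{\psi''}{\psi}+\tfrac32q,\qquad p=z-\tfrac12q-y^2,\qquad f=y-y^3+\lambda.$$

Then

$$y'=p-q,\qquad p'=f-3yp-\tfrac12q'-\tfrac32r.$$

So $(q,p,y)$ is a diffusion in $x$, with generator $\mathcal A=u(q)^{-1}(\mathcal K+\epsilon)\,u(q)$, where

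$$\mathcal K=\frac{\partial_q^2-\partial_q\partial_p+\partial_p^2}{2\beta}+(p-q)\partial_y+(f-3yp)\partial_p-\beta U(q).$$

*Exact stationary density.* Let

$$S=\tfrac45y^5-\tfrac43y^3-2\lambda y^2-2f\,(p+q)+2y(p^2+pq+q^2).$$

This is the boundary term by which a Darboux transformation changes $H$, as in the commutation method [18]. Direct differentiation gives

$$S_q-\tfrac12S_p=3yq-f,\qquad S_p-\tfrac12S_q=3yp-f,\qquad S_{qq}-S_{qp}+S_{pp}=6y,$$

$$\tfrac12(3yq-f)S_q-\tfrac12(3yp-f)S_p+(p-q)S_y=U(q)-U(p).$$

Together these identities give $\mathcal K^\dagger e^{-\beta S}=e^{-\beta S}\tilde{\mathcal K}$, where $\tilde{\mathcal K}$ is $\mathcal K$ with $p$ and $q$ exchanged. Since $(\tilde{\mathcal K}+\epsilon)u(p)=0$, the density

$$\rho=u(q)\,u(p)\,e^{-\beta S}\tag{S1}$$

satisfies $\mathcal A^\dagger\rho=0$ on $p,q<q_*$, at every temperature.

*Escape rate.* At low temperature $\rho\propto e^{-\beta\Phi}$, with $\Phi=S+W(p)+W(q)$. This function has a minimum at $(0,0,k_3)$ and a saddle at $(0,0,k_2)$. Each escape over the saddle sends $y$ to $-\infty$ and produces one zero of $\psi$.

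The barrier equals $8/15$ at $\lambda=0$. Its $\lambda$-derivative is $2(k_3^2-k_2^2)$, so it coincides with $E_L(\lambda)$.

At $\lambda=0$, the Hessians at the minimum and the saddle are

$$\begin{pmatrix}6&2&4\\2&6&4\\4&4&8\end{pmatrix},\qquad\begin{pmatrix}2&0&-2\\0&2&-2\\-2&-2&0\end{pmatrix},$$

with determinants $128$ and $-16$. The unstable eigenvalue of the drift at the saddle is $k_3-k_2=1$. The Kramers–Langer formula [1] for this three-variable diffusion gives

$$\nu_0=\frac1{2\pi}\sqrt{\frac{128}{16}}\;e^{-8\beta/15},$$

which yields Eq. (5). Right-movers follow from the symmetry $r\to-r$.

## Determination of $F_t$ and $\tau$

Equation (5) gives $\Gamma=4\beta\nu_0^2\int e^{-2\beta\lambda^2}d\lambda=2\sqrt{2\pi\beta}\,\nu_0^2$, which is Eq. (6).

As a check, the fluctuation operator of the bubble is $-\partial_x^2+4-12\,\mathrm{sech}^2x$. After a shift by $\mu$, its determinant relative to the vacuum is

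$$\prod_{j=1}^3\frac{\sqrt{4+\mu}-j}{\sqrt{4+\mu}+j}\simeq-\frac{\mu}{240}\qquad(\mu\to0).$$

With instability rate 1, equilibrium theory [1] gives $\Gamma=(2\pi)^{-1}\sqrt{240\beta E_c/2\pi}\,e^{-\beta E_c}$. This is again Eq. (6).

The relevant solitons are exponentially rare. At leading order they form independent Poisson processes and move with velocities $\pm1$. By time $t$, a right-mover starting at $x$ has met all left-movers starting in $[x,x+s]$, where $s=2\bar t$. Let $\lambda_m(x)$ be the largest $\lambda_L$ in this window. Averaging over the right-movers gives

$$F_t=\left\langle\exp\left[-\int_0^L\nu(-\lambda_m(x))\,dx\right]\right\rangle.$$

*Plateau.* For $s=L$, the variable $a=L\nu(\lambda_m)$ is exponentially distributed with unit mean. If $\mathcal N=O(1)$, then $\lambda_m=O(1/\beta)$ and $L\nu(-\lambda_m)\to\mathcal N^2/a$. Therefore

$$F_\infty=\int_0^\infty e^{-a-\mathcal N^2/a}\,da=2\mathcal NK_1(2\mathcal N).$$

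*Finite times.* Suppose $\nu_0s\ll1$, and call a soliton large if its energy exceeds $E_c/2$. Every collapsing pair contains a large soliton, and the windows of different large solitons rarely overlap. Pairs of two large solitons contribute only $O(Ls\nu_0^2)$. Adding both directions of motion,

$$-\ln F_t=2L\int_0^\infty|\nu'(\lambda)|\left[1-e^{-s\nu(-\lambda)}\right]d\lambda+O(Ls\nu_0^2).$$

The bracket saturates at $\lambda_s\simeq\ln(1/\nu_0s)/2\beta$. Below $\lambda_s$ it can be linearized, and the remainder is again $O(Ls\nu_0^2)$. Hence

$$-\ln F_t\simeq Ls\nu_0^2\sqrt{2\pi\beta}\;\mathrm{erf}\big(\sqrt{2\beta}\,\lambda_s\big).$$

This is Eq. (7), with relative error $O(1/|\ln\nu_0s|)+O(\beta^{-1/2})$. Solving $F_\tau=1/e$ for $\ln\mathcal N\gg1$ gives the first two rows of the table.

## Absence of decay at low temperature

We first give a deterministic criterion, based on the Miura factorization of $D_+$ [19]. We then show that the thermal state satisfies it. Throughout this section $\lambda=0$.

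**Lemma.** *Let the initial data be smooth and periodic. Suppose that $D_\pm\psi_\pm=0$ have positive solutions with $\psi_\pm(x+L)=m_\pm\psi_\pm(x)$ and $m_\pm>1$. Then the solution of Eq. (3) is smooth for all $t\ge0$ and obeys Eq. (10).*

*Proof.* While the field is smooth, evolve $\psi_\pm$ by $\partial_t\psi_\pm=\pm(\partial_x^2+2q)\psi_\pm$. By compatibility, this is a linear ordinary differential equation for $(\psi_\pm,\psi_\pm',\psi_\pm'')$ at a point. So $\psi_\pm$ remain nonzero solutions with the same multipliers.

Since $D_-=-D_+^\dagger$, the quantity

$$J=\psi_-\psi_+''-\psi_-'\psi_+'+\psi_-''\psi_++(3q-1)\psi_+\psi_-$$

is independent of $x$. It is also multiplied by $m_+m_->1$ over one period, so $J=0$.

The maximum principle for the heat equation keeps $\psi_+>0$. If $\psi_-$ developed a first zero, then $\psi_-=\psi_-'=0$ there. The relation $J=0$ would force $\psi_-''=0$, and hence $\psi_-\equiv0$. This is impossible, so $\psi_->0$.

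Set $y_\pm=\psi_\pm'/\psi_\pm$ and $Y=y_++y_-$. Dividing $J=0$ by $\psi_+\psi_-$ gives

$$3q=1-Q-Y_x,\qquad Q=y_+^2-y_+y_-+y_-^2\ge\tfrac14Y^2.$$

Multiply by $\chi^2$, integrate by parts and use $2Y\chi\chi_x-\tfrac14Y^2\chi^2\le4\chi_x^2$. This proves Eq. (10).

The integral $\int Q=L-3\int q$ is conserved. It bounds $Q$ in $L^1$ and $Y$ in $L^2$, and thus $q$ in the Sobolev space $H^{-1}$. Interpolation gives

$$\int|q|^3\le\mathrm{const}\cdot\|q\|_{H^{-1}}^{5/4}\|q\|_{H^1}^{7/4}.$$

Since $7/4<2$, energy conservation bounds $(q,r)$ in $H^1\times L^2$. The nonlinearity $\partial_xq^2$ is locally Lipschitz from $H^1$ to $L^2$. The local existence time therefore depends only on this bound, and the smooth solution continues for all times. ∎

*Proof of the Theorem.* By the symmetry $r\to-r$, it suffices to construct $\psi_+$ with probability tending to one.

*Step 1: shape of $\Phi$.* At $\lambda=0$,

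$$S=\tfrac2{15}(y^5-5y)+\tfrac y2(p-q)^2+\tfrac y6(3p+3q+2y^2-2)^2.$$

Consider the region $y\ge0$, $p,q\le2/3$. There $\Phi$ tends to infinity at infinity. Its unique global minimum is $-8/15$, at $(0,0,1)$, and this minimum is nondegenerate.

On the face $q=2/3$, minimizing $S$ over $p$ gives

$$\Phi\ge\tfrac3{10}y^5+\tfrac13y^3-\tfrac12y+W(2/3)\ge-\frac1{3\sqrt2}+\frac8{15}-\frac{16}{45\sqrt3}>0.09.$$

The same holds on $p=2/3$. Thus $\{\Phi\le0.05\}$ is a compact subset of the region that avoids both faces.

*Step 2: an almost stationary density.* Choose a smooth cutoff $0\le\xi\le1$ that equals 1 on this set and has compact support in $p,q<2/3$. Choose a smooth step $\zeta$ that rises from 0 to 1 on $[1/2,1]$. Define the probability density

$$P=\zeta(\sqrt\beta\,y)\,\xi\,\rho/\mathcal Z.$$

Laplace's method gives $\mathcal Z\asymp\beta^{-3/2}e^{8\beta/15}$. It also shows that $P$ is concentrated within $O(\beta^{-1/2})$ of the minimum.

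By Eq. (S1), only derivatives of the cutoffs contribute to $\mathcal A^\dagger P$. The terms with derivatives of $\xi$ are supported where $\Phi\ge0.05$, so they are exponentially smaller than $1/\mathcal Z$.

There is no diffusion in $y$, so the remaining term is $-\sqrt\beta\,\zeta'\,(p-q)\,\xi\rho/\mathcal Z$. On its support $0\le y\le\beta^{-1/2}$, and

$$\rho\le\mathrm{const}\cdot\exp\left[2\sqrt\beta\,(|p|+|q|)-\tfrac12\beta(p^2+q^2)\right].$$

Its $L^1$ norm is therefore $O(\beta^{-3/2}/\mathcal Z)$. Altogether, $\|\mathcal A^\dagger P\|_1=O(e^{-8\beta/15})$.

Now kill the diffusion when it leaves a bounded open subset of $\{y>0,\ p,q<2/3\}$ that contains the support of $P$. The killed evolution is positive and contracts the $L^1$ norm. By Duhamel's formula, the surviving density $P_x$ that starts from $P$ obeys

$$\|P_x-P\|_1\le L\,\|\mathcal A^\dagger P\|_1=O(\mathcal N)\to0,\qquad0\le x\le L.$$

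It follows that any initial density bounded by a fixed multiple of $P$ survives up to $x=L$ with probability tending to one. At each $x$, it remains concentrated on the scale $\beta^{-1/2}$.

*Step 3: closing the ring.* Fix a large number $b$. In the $(y,z)$ plane, take an equilateral triangle with center $(1,1)$ and circumradius $b\beta^{-1/2}$. Draw three starting points uniformly from disks of radius $\beta^{-1/2}$ around its vertices, independently of the field. Their convex hull contains the disk of radius $(b/2-1)\beta^{-1/2}$ around $(1,1)$.

On the event $|q(0)|<b\beta^{-1/2}$, each of the three initial densities is at most a $b$-dependent multiple of $P$. By Step 2, all three solutions have $y>0$ on $[0,L]$ with probability tending to one. For fixed $l$, they also lie within $O(\beta^{-1/2})$ of the minimum at $x=L-l$.

On the last stretch of length $l$, the variables $\sqrt\beta\,(q,y-1,z-1)$ converge to a linear diffusion with drift eigenvalues $-2,-2,-1$. As $l\to\infty$ it forgets its starting point, and its variance stays bounded independently of $b$. Now let $\beta\to\infty$, then $l\to\infty$, then $b\to\infty$. With probability tending to one, all three endpoints lie strictly inside the hull of the starting points.

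On this event, the transfer matrix of $(\psi,\psi',\psi''+\tfrac32q\psi)$ around the ring has positive entries in the basis of the three starting vectors. By the Perron–Frobenius theorem, a positive combination of the three solutions is an eigenvector. This solution has $\psi>0$ and $\psi'>0$ on $[0,L]$, so its multiplier exceeds 1.

*Step 4: smoothing.* Let $R=\int_0^xr$ and $X=\psi''+\tfrac32(q+R)\psi$. The equation $D_+\psi=0$ becomes

$$\psi''=X-\tfrac32(q+R)\psi,\qquad X'=\left[1-\tfrac32(q-R)\right]\psi'.$$

As the smoothing scale tends to zero, $q$ converges in $L^1$ and $R$ converges uniformly. The three solutions therefore converge uniformly. The conditions in Step 3 are strict inequalities on a compact interval, so they persist for all sufficiently fine smoothings. The Lemma then applies. ∎
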